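\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Ann wins the nonrepetitive game with lists of size four and the hard game with lists of size five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ann and Ben take turns appending letters to a word. In the nonrepetitive game, Ann has to prevent all squares of period at least $2$. In the hard game, Ben may pass but may not repeat the last letter, and Ann has to prevent all squares. Rosenfeld proved, with the help of a computer, that Ann wins these games over $4$ and $6$ letters respectively.

We show that she wins them with $4$ and $5$ letters, even if Ben chooses the letters available to her before each of her moves and is himself unrestricted. Both numbers are optimal. The second strategy also wins the erase-repetition game with lists of size $5$, and none of Ann's letters is ever erased. The strategies are deterministic, run in polynomial time, and can be verified by hand. We also show that if Ben appends up to $t$ letters per turn, then $\Theta(\log t)$ letters are necessary and sufficient to prevent all squares of period larger than $t$.
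\end{abstract}

\section{Introduction}
A word $uu$ with $u$ non-empty is called a \emph{square} of \emph{period} $|u|$, and a word with no such factor is \emph{square-free}. Thus $murmur$ is a square and $alphabet$ is square-free. Three letters are enough to write an infinite square-free word, by a theorem of Thue \cite{Thue}. We study how much freedom is needed when an opponent writes part of the word.

In the \emph{nonrepetitive game}, Ann and Ben append one letter each in turn, starting with Ann. Ben wins if a square of period at least $2$ appears, and Ann wins if this never happens. The game is due to Pegden \cite{Pegden}, who proved that Ann wins over $37$ letters. Grytczuk, Kozik and Micek \cite{GKM} lowered this to $6$, and Rosenfeld \cite{Ros} to $4$. Over $3$ letters Ben wins (see \cite{Pegden,Ros}). Rosenfeld's proof is a counting argument that depends on about $3\cdot10^8$ coefficients found by computer. Explicit strategies were given for $9$ letters by Grytczuk, Kosi\'nski and Zmarz \cite{GKZ}, and for $7$ letters by Merca\c{s} and Nowotka \cite{MN}.

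We give Ben more power. A game is played \emph{with lists of size $k$} if the alphabet is arbitrary and, before each move of Ann, Ben selects $k$ distinct letters from which she has to choose. His own letters can be taken from the whole alphabet. A winning strategy for Ann with lists of size $k$ is in particular a winning strategy over every alphabet of size at least $k$.

\begin{theorem}\label{thmnonrep}
Ann wins the nonrepetitive game with lists of size $k$ if and only if $k\ge4$.
\end{theorem}

In the \emph{erase-repetition game} of \cite{GKM}, a square does not end the play. Its second half is deleted, and Ann's aim is to reach words of unbounded length. She wins over $8$ letters by \cite{GKM}, and over $6$ letters by \cite{Ros}. For the latter result Rosenfeld introduced the \emph{hard game}. Here Ben either passes or appends a letter different from the last one, and he wins as soon as any square appears. Rosenfeld showed that Ann wins this more demanding game over $6$ letters. He conjectured that $5$ letters suffice for the erase-repetition game, and estimated that a proof by his method would take terabytes of memory. We determine the threshold of the hard game, with or without lists.

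\begin{theorem}\label{thmhard}
Ann wins the hard game with lists of size $5$, while Ben wins it over $4$ letters. Consequently, in the erase-repetition game with lists of size $5$, Ann can ensure that the word has length at least $n$ after her $n$-th move.
\end{theorem}

The length $n$ cannot be improved, since Ben may always repeat the last letter. We do not settle the erase-repetition game over $4$ letters.

The same method applies to biased play, which Pegden \cite{Pegden} considered for long repetitions in binary words. In the \emph{$t$-biased game}, Ben appends up to $t$ letters at each turn. He can then create squares of every period up to $t$, so we let him win only if a square of period larger than $t$ appears.

\begin{theorem}\label{thmbias}
For every $t\ge1$, Ann wins the $t$-biased game with lists of size $2\lceil\log_2(3t+3)\rceil+4$. Ben wins it over $k$ letters whenever $t\ge2^{k+1}-2$.
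\end{theorem}

Ann's strategies keep the total weight of the unfinished squares bounded. This kind of argument goes back to Miller \cite{Miller}, and Rosenfeld and Shen \cite{RS} applied it to lists chosen by an adversary. Rosenfeld \cite{Ros3} recently combined it with a computer verification to build square-free words from adversarial lists of size $3$, in a setting where the adversary writes no letters. We replace the computer by two ingredients. First, a long period receives weight only after part of the square has been repeated. Few periods are in this situation at once, because overlapping occurrences of a factor create a square (a standard fact, used in a similar spirit in \cite{PS}). This deals with all periods from $7$ on at the price of one letter of the list. Second, the periods $3$, $4$, $5$ and $6$ can share what remains of Ann's freedom.

Section~\ref{secnonrep} sets up the weights and proves Theorem~\ref{thmnonrep}. Section~\ref{sechard} gives Ann's strategies for Theorems~\ref{thmhard} and~\ref{thmbias}. One short numerical estimate is postponed to Section~\ref{secverif}, and Ben's strategies are in Section~\ref{secben}.

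As in \cite{Ros3}, we write $w[i]$ for the $i$-th letter of $w$ \emph{from the end}, and $r_p(w)$ for the largest $r\le|w|-p$ such that
\[
w[i]=w[i+p]\qquad\text{for all }1\le i\le r .
\]
We set $r_p(w)=0$ if $p>|w|$. An instruction to avoid the letter $w[i]$ is void if $i>|w|$. Throughout the article,
\[
\beta=\frac75\qquad\text{and}\qquad\lambda_n=\frac1{1+\beta+\dots+\beta^{n-1}}\quad(n\ge1).
\]

\section{Ann wins the nonrepetitive game with lists of size 4}\label{secnonrep}
Our first lemma applies to the nonrepetitive, hard and biased games alike. A \emph{position} is a word at which Ann has to move. These games stop when Ben wins, so a position contains no forbidden square.

Suppose that every position $w$ is given non-negative \emph{coefficients} $(C_p(w))_{p\ge1}$ with
\begin{equation}\label{budget}
\sum_{p\ge1}C_p(w)\le 3-\beta=\frac85 .
\end{equation}
Along a play we define \emph{weights} $W_p(w)$ as follows. If $w'$ is the position preceding $w$, $p\le|w'|$, and the letter played by Ann at $w'$ was $w'[p]$, then
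\[
W_p(w)=C_p(w)+\beta\,W_p(w').
\]
In all other cases $W_p(w)=C_p(w)$. The weight of a letter $a$ at $w$ is the sum of the $W_p(w)$ over all $p\le|w|$ with $w[p]=a$. The letter is \emph{heavy} if its weight is at least $1$.

Suppose that the play produces a word $vuu$ with $|u|=p$. A position is \emph{inside} this square if it has the form $vuu'$, where $u'$ is a possibly empty prefix of $u$ and $u'\ne u$. Its \emph{offset} is $|u'|$. At an inside position $w$, Ann plays $w[p]$, and $r_p(w)$ is at least the offset. We always denote the inside positions by $w_0,w_1,\dots,w_\ell$, \emph{from the last to the first}.

\begin{lemma}\label{weights}
As long as Ann has played no heavy letter, at most two letters are heavy at each position. If a square of period $p$ appears in such a play, then
\begin{equation}\label{key}
C_p(w_0)+\beta\,C_p(w_1)+\dots+\beta^\ell C_p(w_\ell)<1 .
\end{equation}
\end{lemma}
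\begin{proof}
The sum $\sum_pW_p(w)$ is $\sum_pC_p(w)$ plus $\beta$ times the weight that Ann's previous letter, if any, had when she played it. By \eqref{budget} this is less than $3$, which proves the first claim.

Ann plays $w_i[p]$ at each inside position $w_i$, so the left-hand side of \eqref{key} is at most $W_p(w_0)$. This is less than $1$ because $w_0[p]$ is not heavy at $w_0$.
\end{proof}

In the nonrepetitive game and in the hard game, Ann will never play a heavy letter, and she will never play $w[2]$ at a position $w$. Periods that call for the letter $w[2]$ are then harmless. For $p\ge3$ we therefore put
\[
m_p(w)=\begin{cases}r_p(w)&\text{if $p\le|w|$ and $w[p]\ne w[2]$,}\\0&\text{otherwise.}\end{cases}
\]
At a position inside a square of period $p\ge3$, Ann plays $w[p]$, so $w[p]\ne w[2]$ and $m_p(w)$ is at least the offset.

\begin{lemma}\label{spacing}
Let $w$ contain no square of period at least $2$, and let $s\ge2$. If $3\le p<q$, $m_p(w)\ge s$ and $m_q(w)\ge s$, then $q-p>s$.
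\end{lemma}
\begin{proof}
Suppose that $d=q-p\le s$. Then $w[p+i]=w[i]=w[p+d+i]$ for $1\le i\le d$, so $w$ contains a square of period $d$. Hence $d=1$, and $w[q]=w[p+1]=w[p+2]=w[2]$. This contradicts $m_q(w)>0$.
\end{proof}

The coefficients of the periods $p\ge7$ are the same in both games:
\begin{equation}\label{long}
C_p(w)=\begin{cases}
0.1&\text{if $p=7$ and $m_7(w)\in\{1,2\}$,}\\
0.336&\text{if $p=7$ and $m_7(w)\ge3$,}\\
\lambda_3&\text{if $p=8$ and $m_8(w)\ge2$,}\\
\lambda_{\lfloor(p-3)/2\rfloor}&\text{if $p\ge9$ and $m_p(w)\ge3$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $T(w)=\sum_{p\ge7}C_p(w)$. The following bounds are checked in Section~\ref{secverif}.

\begin{lemma}\label{tail}
Let $w$ contain no square of period at least $2$. Then $T(w)\le0.6$. If $m_7(w)=0$, then $T(w)\le0.492$. If $m_7(w)=0$ and $m_8(w)\le1$, then $T(w)\le0.405$.
\end{lemma}

\begin{lemma}\label{nolong}
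In the nonrepetitive game or the hard game, suppose that the coefficients satisfy \eqref{budget} and \eqref{long}, and that Ann never plays $w[2]$ or a heavy letter. Then no square of period $2$ or of period at least $7$ appears.
\end{lemma}
\begin{proof}
Ben never writes two consecutive letters. Hence a square of period $p$ has at least $\lfloor(p-s)/2\rfloor$ inside positions of offset at least $s$, for each $0\le s<p$.

If $p=2$, there is an inside position, and Ann would play $w[2]$ there. If $p=7$, then $w_0$ and $w_1$ have offset at least $3$ and $w_2$ has offset at least $1$. The sum in \eqref{key} is then at least $0.336(1+\beta)+0.1\beta^2=1.0024$. If $p=8$, the last three inside positions have coefficient $\lambda_3$. If $p\ge9$, the last $n=\lfloor(p-3)/2\rfloor$ have coefficient $\lambda_n$. In these two cases the sum is at least $1$ by the definition of $\lambda_n$. So every $p\ge7$ contradicts \eqref{key}.
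\end{proof}

For the rest of this section we consider the nonrepetitive game. The \emph{type} of a position $w$ is given by the first line of the following table whose condition holds. It determines $C_3(w)$ and $C_4(w)$.
\[
\begin{array}{c|l|c|c}
\text{type}&\text{condition}&C_3(w)&C_4(w)\\\hline
\mathrm A&m_3(w)\ge1&1&0\\
\mathrm B&m_4(w)\ge2&0&1\\
\mathrm C&\text{$w$ ends with $xyyz$, for distinct letters $x,y,z$}&0&5/7\\
\mathrm D&\text{none of the above}&0&0
\end{array}
\]
We let $C_1(w)=C_2(w)=0$,
\[
C_5(w)=\begin{cases}1-C_3(w)-C_4(w)&\text{if $m_6(w)\le1$,}\\0&\text{otherwise,}\end{cases}
\]
and we give the rest to the period $6$:
\[
C_6(w)=\frac85-T(w)-C_3(w)-C_4(w)-C_5(w).
\]
Then $C_6(w)\ge0.6-T(w)\ge0$, and \eqref{budget} holds.

\begin{lemma}\label{mainnonrep}
If Ann never plays $w[2]$ or a heavy letter, then she wins the nonrepetitive game.
\end{lemma}
\begin{proof}
At a position $w$, the letters $w[2],w[4],\dots$ were played by Ann. Her strategy gives
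\begin{equation}\label{ann}
w[2i]\ne w[2i+2]\qquad\text{whenever $i\ge1$ and $2i+2\le|w|$.}
\end{equation}
Suppose that Ben wins with a square of period $p$. By Lemma~\ref{nolong} we have $3\le p\le6$. The position $w_{i+1}$ is $w_i$ without its last two letters, and $w_i$ has offset at least $p-2-2i$. Write $w=w_0$.

\paragraph{Case $p=3$.} Here $m_3(w)\ge1$, so $C_3(w)=1$, contradicting \eqref{key}.

\paragraph{Case $p=4$.} We have $m_4(w)\ge2$ and $C_4(w)<1$, so $w$ has type A. Put $x=w[2]$, $y=w[1]=w[4]$ and $z=w[3]$. Then $z\ne x$, since $m_3(w)>0$. Moreover $z$ is heavy and Ann plays $y$, so $y\notin\{x,z\}$.

As $m_4(w)\ge2$, the word $w$ ends with $xyyzxy$, and $w_1$ ends with $xyyz$. Since $z\neq x$, the position $w_1$ is not of type A, so it has type B or C. Hence $\beta\,C_4(w_1)\ge1$, contradicting \eqref{key}.

\paragraph{Case $p=5$.} We have $m_5(w)\ge3$, so $m_4(w)\le1$ and $m_6(w)\le1$ by Lemma~\ref{spacing}. Thus $w$ is not of type B. It is not of type D, as this would give $C_5(w)=1$. It is not of type A either, because $w[1]=w[6]\ne w[4]$ by \eqref{ann}.

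So $w$ has type C, and it ends with $yyz\,a\,xyyz$, where $x,y,z$ are distinct and $a=w[5]$ is the letter that Ann plays. If $a=x$, the weight of $a$ is at least $C_4(w)+C_5(w)=1$. Therefore $a\ne x$.

Now $w_1$ ends with $yyzaxy$. It is not of type A since $y\ne z$, not of type B since $x\ne y$, and not of type C since $a\ne x$. So it has type D, and either $C_5(w_1)=1$ or $C_6(w_1)=8/5-T(w_1)\ge1$. In both cases the letter $y=w_1[5]=w_1[6]$ is heavy at $w_1$. But Ann played it there.

\paragraph{Case $p=6$.} Let $v\in\{w_0,w_1\}$. Then $m_6(v)\ge2$, so $C_5(v)=0$, and Lemma~\ref{spacing} gives $m_4(v)\le1$ and $m_8(v)\le1$. Type D would give $C_6(v)\ge1$, so $v$ has type A or C.

In both types $v[1]\ne v[2]$; for type A this follows from $v[1]=v[4]$ and \eqref{ann}. As $v[8]=v[2]$, we get $m_7(v)=0$. Hence $T(v)\le0.405$ by Lemma~\ref{tail}.

If $w_1$ had type A, the letter played by Ann at $w$ would be
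\[
w[6]=w_1[4]=w_1[1]=w[3].
\]
But $w[3]$ is heavy if $w$ has type A, and equals $w[2]$ if $w$ has type C. So $w_1$ has type C, and
\[
C_6(w_0)\ge\frac85-0.405-1=0.195,\qquad C_6(w_1)\ge\frac85-0.405-\frac57>0.48 .
\]

Since $w_1$ has type C, we also have $w[5]=w[4]$. Together with $m_6(w)\ge4$ this gives
\[
w_2[1]=w[5]=w[4]=w[10]=w_2[6].
\]
By \eqref{ann}, the letter $w_2[8]$, if it exists, differs from $w_2[1]$. So $m_7(w_2)=0$, and $C_6(w_2)\ge0.6-0.492=0.108$. The sum in \eqref{key} is at least
\[
0.195+1.4\cdot0.48+1.96\cdot0.108>1.07,
\]
which is the final contradiction.
\end{proof}

By Lemma~\ref{weights}, this strategy excludes at most three letters at each position, so Ann can follow it with lists of size $4$. With shorter lists Ben wins by keeping the play within three fixed letters, where he has a winning strategy \cite{Pegden,Ros}. This proves Theorem~\ref{thmnonrep}.

At a position of length $n$, only $O(n)$ weights are non-zero, and each is a rational number with $O(n)$ bits. Ann's move is therefore computed in polynomial time, using only equality tests between letters. The same will be true in the next section.

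\section{Ann wins the hard game with lists of size 5}\label{sechard}
Passes destroy property \eqref{ann}. In exchange, all positions are now square-free, which makes the short periods easier to handle.

Let $s_3=s_5=1$ and $s_4=s_6=2$. For a position $w$, let $q(w)$ be the least $p\in\{3,4,5,6\}$ with $m_p(w)\ge s_p$, if there is one. We set $C_{q(w)}(w)=1$, and $C_p(w)=0$ for all other $p\le6$. For $p\ge7$ we keep \eqref{long}. Condition \eqref{budget} follows from Lemma~\ref{tail}.

\begin{lemma}\label{mainhard}
If Ann never plays $w[1]$, $w[2]$ or a heavy letter, then she wins the hard game.
\end{lemma}
\begin{proof}
Neither player creates a square of period $1$. By Lemma~\ref{nolong}, a square won by Ben has period $p\in\{3,4,5,6\}$.

Let $v$ be an inside position of offset at least $s_p$; the position $w_0$ is one. Then $q(v)$ exists and $q(v)\le p$. We can exclude three possibilities:
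\begin{itemize}
\item $q(v)=p$ contradicts \eqref{key};
\item $q(v)=p-1$ gives $v[p]=v[1]=v[p+1]$, which is a square in $v$;
\item $p=6$ and $q(v)=4$ contradicts Lemma~\ref{spacing}.
\end{itemize}
Hence $p\in\{5,6\}$ and $q(v)=3$.

Since $p-s_p=4$, this applies to both $w=w_0$ and $w_1$. Thus $w[1]=w[4]$ and $w_1[1]=w_1[4]$. Moreover $w[3]$ is heavy at $w$, and $w_1[3]$ is heavy at $w_1$.

If Ben passed between $w_1$ and $w$, then the letter played by Ann at $w_1$ was $w[1]=w[4]=w_1[3]$, which is impossible. So he did not pass, and $w_1[1]=w_1[4]$ reads $w[3]=w[6]$. If $p=6$, Ann plays the heavy letter $w[6]=w[3]$ at $w$. If $p=5$, then $w[3]=w[6]=w[1]=w[4]$, and $w$ contains a square. Both are contradictions.
\end{proof}

At most four letters are excluded at each position, so lists of size $5$ suffice.

We pass to the erase-repetition game by the reduction of \cite{Ros}. When Ben repeats the last letter, it is erased, and Ann treats this as a pass. Every other move of Ben is legal in the hard game. By Lemma~\ref{mainhard} no other square ever appears, so all of Ann's letters remain in the word. This proves the statements about Ann in Theorem~\ref{thmhard}.

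\subsection{And when Ben plays several letters at a time}
\begin{lemma}\label{annbias}
Let $B=t+1$. Ann wins the $t$-biased game with lists of size $2\lceil\log_2(3B)\rceil+4$.
\end{lemma}
\begin{proof}
Among any $B$ consecutive letters, at least one is Ann's. Call a period $p$ \emph{urgent} at $w$ if $B\le p<4B$, $p\le|w|$ and $r_p(w)\ge p-B$. Ann avoids $w[p]$ for every urgent $p$. The last position inside a square of period $p\ge B$ has offset at least $p-B$, so this prevents all periods in $[B,4B)$.

We count the letters that she avoids in this way. Suppose that $p<p'<p''$ are urgent, and that $p-B$, $p'-B$ and $p''-B$ lie in the same interval $[2^i,2^{i+1})$. Put $d'=p'-p$ and $d''=p''-p$. Both are less than $2^i$, while $r_p(w)$, $r_{p'}(w)$ and $r_{p''}(w)$ are at least $2^i$. Since $d'+p''=d''+p'$, we get
\[
w[p']=w[d']=w[d'+p'']=w[d''+p']=w[d'']=w[p''].
\]
So each such interval accounts for at most two letters. Including $p=B$, she avoids at most $2\lceil\log_2(3B)\rceil+1$ letters.

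For the longer periods, let $C_p(w)=\lambda_{\lfloor p/B\rfloor-3}$ if $p\ge4B$ and $r_p(w)\ge3B$, and let all other coefficients be $0$. Suppose that two periods $p<q$ with non-zero coefficients satisfy $d=q-p\le3B$. Then the factor $w[q+3B]\cdots w[p+1]$ has length $3B+d$, and any two of its letters at distance $d$ are equal.

Let $e$ be the least multiple of $d$ with $e\ge B$. If $d\ge B$, then $2e=2d\le3B+d$. If $d<B$, then $2e<2B+2d<3B+d$. In both cases the factor contains a square of period $e>t$, which is impossible at a position.

The periods with non-zero coefficients are therefore more than $3B$ apart. By \eqref{even} below, the coefficients sum to at most $\lambda_1+\lambda_4+\lambda_7+\dots<1.262$, so \eqref{budget} holds. Ann also avoids the heavy letters, of which there are at most two. A square of period $p\ge4B$ has at least $\lfloor p/B\rfloor-3$ inside positions of offset at least $3B$, so it would contradict \eqref{key}.
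\end{proof}

\section{Verifying Lemma \ref{tail}}\label{secverif}
The sequence $\lambda_n=0.4/(1.4^n-1)$ is decreasing, and it satisfies the following bounds.
\[
\begin{array}{c|ccccccc}
n&3&4&5&6&7&8&9\\\hline
\lambda_n\le&0.2294&0.1408&0.0914&0.0613&0.0420&0.0291&0.0204
\end{array}
\]
We have $\lambda_{n+2}\le\beta^{-2}\lambda_n$ and $\sum_{i\ge0}\beta^{-2i}=49/24$. Hence
\begin{align}
\lambda_4+\lambda_6+\lambda_8+\dots&\le\lambda_4+\lambda_6+\tfrac{49}{24}\lambda_8<0.262,\label{even}\\
\lambda_3+\lambda_5+\lambda_7+\dots&\le\lambda_3+\lambda_5+\lambda_7+\tfrac{49}{24}\lambda_9<0.405.\label{odd}
\end{align}

Let $P=\{p\ge9:m_p(w)\ge3\}$. By Lemma~\ref{spacing}, distinct elements of $P$ differ by at least $4$, so their indices $\lfloor(p-3)/2\rfloor$ differ by at least $2$. Thus $\sum_{p\ge9}C_p(w)<0.405$ by \eqref{odd}. If $P$ contains neither $9$ nor $10$, this sum is less than $0.262$ by \eqref{even}. There are three cases.
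\begin{itemize}
\item If $m_7(w)\ge3$, then Lemma~\ref{spacing} gives $m_8(w)\le1$ and $9,10\notin P$. So $T(w)\le0.336+0.262<0.6$.
\item If $m_7(w)\le2$ and $m_8(w)\ge2$, then Lemma~\ref{spacing} gives $9,10\notin P$. So $T(w)\le C_7(w)+\lambda_3+0.262\le C_7(w)+0.492$.
\item If $m_7(w)\le2$ and $m_8(w)\le1$, then $T(w)\le C_7(w)+0.405$.
\end{itemize}
In the last two cases $C_7(w)\le0.1$, and $C_7(w)=0$ when $m_7(w)=0$. The three bounds of Lemma~\ref{tail} follow.

\section{Ben wins over smaller alphabets}\label{secben}
The next lemma is stated without proof in \cite{Ros}. It completes Theorem~\ref{thmhard}.

\begin{lemma}
Ben wins the hard game over $4$ letters.
\end{lemma}
\begin{proof}
Ann loses if she plays one of the last two letters, since she either creates a square or lets Ben complete one. She also loses if she plays $y$ at a position ending with $xyzx$, since Ben replies $z$. At such a position she must therefore play the fourth letter.

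Ben passes until he has given Ann a position ending with $xyzx$. This must happen, for otherwise each of her letters differs from the previous three and she writes a square of period $4$. Rename the letters so that the position ends with $0120$. Ann is forced to play $3$, and Ben plays $2$. She is forced to play $1$, and he plays $3$. She is forced to play $0$, and he plays $1$. She is forced to play $2$, and he plays $0$.

The word now ends with $012032130120$, and the same sequence of forced moves starts again. After two more rounds it ends with the square $(01203213)^2$.
\end{proof}

Together with Lemma~\ref{annbias}, the following lemma gives Theorem~\ref{thmbias}.

\begin{lemma}
If $t\ge2^{k+1}-2$, then Ben wins the $t$-biased game over $\{0,\dots,k-1\}$.
\end{lemma}
\begin{proof}
Let $v$ be the word of length $t$ with $v[2^{a+1}-1]=a$ for every letter $a$, and with $0$ everywhere else. After Ann's first move, Ben appends $v$. Ann plays some letter $c$, Ben appends $0^t$, and Ann plays some letter $a$.

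Put $j=2^{a+1}-1$. Since $2j\le t$, the word $v$ ends with $0^jaz$ for some word $z$ of length $j-1$. The current word thus ends with $0^jazc\,0^ta$. Ben appends the $t$ letters of $zc\,0^{t-j}$ and obtains the square $(0^jazc\,0^{t-j})^2$, whose period is $t+j+1>t$.
\end{proof}

For fixed alphabets and for lists, the threshold is therefore $4$ in the nonrepetitive game and $5$ in the hard game. In the biased game our bounds differ asymptotically by a factor of $2$, and we do not know the right constant.

The main remaining question is the erase-repetition game over $4$ letters, or with lists of size $4$. Since Ben wins the hard game there, a winning strategy for Ann would have to tolerate some erasures of period larger than $1$. The weights used here do not account for such erasures.

\begin{thebibliography}{99}
\bibitem{GKZ} J.~Grytczuk, K.~Kosi\'nski and M.~Zmarz. How to play Thue games. \emph{Theoretical Computer Science} 582 (2015), 83--88.
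\bibitem{GKM} J.~Grytczuk, J.~Kozik and P.~Micek. New approach to nonrepetitive sequences. \emph{Random Structures \& Algorithms} 42 (2013), 214--225.
\bibitem{MN} R.~Merca\c{s} and D.~Nowotka. A note on Thue games. \emph{Information Processing Letters} 118 (2017), 75--77.
\bibitem{Miller} J.~S.~Miller. Two notes on subshifts. \emph{Proceedings of the American Mathematical Society} 140 (2012), 1617--1622.
\bibitem{Pegden} W.~Pegden. Highly nonrepetitive sequences: winning strategies from the Local Lemma. \emph{Random Structures \& Algorithms} 38 (2011), 140--161.
\bibitem{PS} E.~A.~Petrova and A.~M.~Shur. On the tree of ternary square-free words. In \emph{Combinatorics on Words (WORDS 2015)}, Springer, 2015.
\bibitem{Ros} M.~Rosenfeld. Ann wins the nonrepetitive game over four letters and the erase-repetition game over six letters. \emph{European Journal of Combinatorics} 118 (2024), 103924. arXiv:2107.14022.
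\bibitem{Ros3} M.~Rosenfeld. Avoiding squares over words with lists of size three. arXiv:2611.26768, 2026.
\bibitem{RS} M.~Rosenfeld and A.~Shen. Local obstructions in sequences revisited. arXiv:2503.20529, 2025.
\bibitem{Thue} A.~Thue. \"Uber unendliche Zeichenreihen. \emph{Norske Vid. Selsk. Skr. I. Mat. Nat. Kl. Christiania} 7 (1906), 1--22.
\end{thebibliography}
\end{document}
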